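\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LV}{\mathcal{L}_V}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Flows that admit Lipschitz sub-actions]{A characterization of the $C^1$ flows that admit Lipschitz sub-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive Liv\v{s}ic theorem, sub-action, hyperbolic set, strong chain recurrence, Lipschitz coboundary}

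\begin{abstract}
Su and Thieullen proved that near a connected locally maximal hyperbolic set of a nonsingular $C^1$ flow, every Lipschitz observable has a Lipschitz subaction. We determine all the compact invariant sets with this property. It holds exactly when the nearby strong chain recurrent set lies in the given set and is the disjoint union of a hyperbolic set and finitely many normally hyperbolic manifolds of periodic orbits of bounded period. In every other case, some $C^1$ observable with zero mean for all invariant measures has no Lipschitz subaction. In particular, a transitive set has the property if and only if it is hyperbolic and locally maximal, and a volume preserving flow on a closed manifold has it if and only if it is Anosov or all its orbits are closed with bounded periods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In this article a \emph{$C^1$ flow} $(M,V,f)$ consists of a connected Riemannian manifold $M$ without boundary, of dimension at least $2$, a complete $C^1$ vector field $V$ without zeros, and the flow $(f^t)_{t\in\R}$ of $V$. The set $\Lambda\subseteq M$ is nonempty, compact and invariant, and $\mathcal M(\Lambda)$ is the set of invariant probability measures on $\Lambda$. Neighborhoods of $\Lambda$ are taken open and relatively compact.

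\begin{definition}
Let $Y$ be a compact invariant set.
\begin{enumerate}
\item $Y$ is \emph{hyperbolic} if $TM|_Y=E^u\oplus\R V\oplus E^s$ is a continuous invariant splitting with $E^s$ uniformly contracted and $E^u$ uniformly expanded. The dimensions may vanish and need only be locally constant.
\item $Y$ is \emph{locally maximal} if it is the largest invariant set in one of its neighborhoods. A \emph{basic set} is a locally maximal hyperbolic set with a dense forward orbit.
\item $Y$ is a \emph{normally hyperbolic periodic manifold} if it is a connected $C^1$ submanifold without boundary, its points are periodic with bounded least periods, and, whenever $p\in Y$, $T>0$ and $f^Tp=p$, the map induced by $T_pf^T$ on $T_pM/T_pY$ has no eigenvalue of modulus one.
\end{enumerate}
\end{definition}

A hyperbolic periodic orbit is the simplest example of the third notion.

\begin{definition}
Let $\phi:M\to\R$ be continuous, and let $\bar\phi_\Lambda:=\min_{\mu\in\mathcal M(\Lambda)}\int\phi\,d\mu$ be its ergodic minimizing value. A function $u$ on a neighborhood $\Omega$ of $\Lambda$ is an \emph{integrated subaction} of $\phi$ if
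\[
u(f^tx)-u(x)\le\int_0^t(\phi(f^sx)-\bar\phi_\Lambda)\,ds\quad\text{whenever } f^{[0,t]}x\subset\Omega .
\]
We say that $\Lambda$ has the \emph{Lipschitz subaction property} if there are a neighborhood $\Omega$ and a constant $K_\Lambda$ such that, for each Lipschitz $\phi:M\to\R$, some $u:\Omega\to\R$ has a derivative $\LV u:=\frac{d}{dt}\big|_{t=0}u\circ f^t$ everywhere and satisfies
\[
\LV u\le\phi-\bar\phi_\Lambda,\qquad \Lip(u)\le K_\Lambda\Lip(\phi),\qquad \Lip(\LV u)\le K_\Lambda\Lip(\phi).
\]
\end{definition}

Our starting point is the following result.

\begin{theorem}[Su--Thieullen \cite{ST}]\label{thm:ST}
If $\dim M\ge3$ and $\Lambda$ is a connected locally maximal hyperbolic set with $\dim E^u\geq1$, then $\Lambda$ has the Lipschitz subaction property.
\end{theorem}

The exact condition involves strong chain recurrence, a notion due to Easton \cite{Ea} and related to weak KAM theory by Fathi and Pageault \cite{FP}.

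\begin{definition}
A \emph{chain} $c$ from $x_1$ to $f^{t_n}x_n$ is a finite sequence of orbit arcs $f^{[0,t_i]}x_i$, $1\le i\le n$, with $t_i\ge0$. Its \emph{duration} is $\sum t_i$. Its \emph{cost}, and the integral of a function along it, are
\[
e(c):=\sum_{i<n}d(f^{t_i}x_i,x_{i+1}),\qquad \int_c\phi:=\sum_i\int_0^{t_i}\phi(f^sx_i)\,ds .
\]
A \emph{cycle at $x$} is a chain from $x$ to $x$. The \emph{strong chain recurrent set} $R(\Omega)$ of a neighborhood $\Omega$ is the set of points at which there are cycles contained in $\overline\Omega$, of duration at least $1$ and of arbitrarily small cost.
\end{definition}

The set $R(\Omega)$ is compact. It is invariant, because a cycle of small cost at $x$ follows the orbit of $x$ during any fixed time. Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $(M,V,f)$ be a $C^1$ flow and $\Lambda$ a nonempty compact invariant set. The following are equivalent.
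\begin{enumerate}[label=\rm(\roman*)]
\item $\Lambda$ has the Lipschitz subaction property.
\item Every $C^1$ function $\phi$ with bounded derivative, such that $\int\phi\,d\mu=0$ for all $\mu\in\mathcal M(\Lambda)$, has a Lipschitz integrated subaction on some neighborhood of $\Lambda$, which may depend on $\phi$.
\item For some neighborhood $\Omega$ of $\Lambda$, the set $R(\Omega)$ is contained in $\Lambda$ and is the disjoint union of a hyperbolic set and finitely many normally hyperbolic periodic manifolds. Either part may be absent.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). We prove that (iii) implies (i) in Section~\ref{sec:construction}. The implication from (ii) to (iii) occupies Sections~\ref{sec:linear}--\ref{sec:bracket}.
\end{proof}

Every locally maximal hyperbolic set satisfies (iii), since $R(\Omega)$ is then an invariant subset of $\Lambda$ for small $\Omega$. Condition (iii) is weaker than the hypothesis of Theorem~\ref{thm:ST}: it asks for no connectedness, for no hyperbolicity outside $R(\Omega)$, and it allows neutral directions along periodic manifolds. The main point of Theorem~\ref{thm:main} is that no further weakening is possible. The theorem also shows that the uniform bounds in (i) follow from the purely qualitative statement (ii). One cannot restrict (ii) to $C^\infty$ functions, as Diophantine linear flows on tori show.

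Under transitivity, the hypotheses of Su and Thieullen turn out to be necessary.

\begin{corollary}\label{cor:transitive}
A compact invariant set with a dense forward orbit has the Lipschitz subaction property if and only if it is hyperbolic and locally maximal.
\end{corollary}

\begin{corollary}\label{cor:global}
Assume that $M$ is compact and $\Lambda=M$.
\begin{enumerate}[label=\rm(\alph*)]
\item If every point is nonwandering, for instance if a volume is preserved, the Lipschitz subaction property holds if and only if the flow is Anosov or all its orbits are periodic with bounded least periods.
\item If there are at most countably many periodic orbits, the property holds if and only if the flow satisfies Axiom A and the no-cycle condition.
\end{enumerate}
\end{corollary}

For example, the property fails for the product of a transitive Anosov flow with the trivial flow on a circle. It holds for the geodesic flow of a closed Riemannian manifold exactly when that flow is Anosov or all geodesics are closed; in the latter case the periods are bounded by Wadsley's theorem \cite{Wa}. For vector fields with zeros we have no classification, but we obtain the following obstruction. It applies to geometric Lorenz attractors.

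\begin{proposition}\label{prop:Lorenz}
Allow $V$ to vanish. If $\Lambda$ has a dense forward orbit, contains a hyperbolic zero of $V$, and is not reduced to that zero, then statement {\rm(ii)} of Theorem~\ref{thm:main} is false.
\end{proposition}

The article is organized as follows. Section~\ref{sec:construction} constructs subactions under (iii). In Section~\ref{sec:linear} we turn (ii) into a uniform inequality on cycles and linearize it along orbits. Section~\ref{sec:periodic} shows that a recurrent orbit on which hyperbolicity fails lies in a manifold of periodic orbits. Section~\ref{sec:bracket} rules out a failure along nonrecurrent orbits, which would allow these manifolds to accumulate with unbounded periods, and completes the proofs. The appendix recalls the hyperbolic theory that is used.

H\"older subactions for Anosov flows were constructed by Lopes and Thieullen \cite{LT} and by Pollicott and Sharp \cite{PS}. Lipschitz subactions for hyperbolic maps are due to Bousch \cite{Bo} and to Su, Thieullen and Yu \cite{STY}. For flows, Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} obtained a Lipschitz solution of the inequality at a fixed large time, before Theorem~\ref{thm:ST}. Section~\ref{sec:construction} uses Theorem~\ref{thm:ST} on the basic sets, together with the penalized action of \cite{Bo,STY,ST}. The nonexistence results known to us concern particular classes of systems: see Morris \cite{Mo} for intermittent circle maps, and the recent articles of Jenkinson, Zhang and Zhao \cite{JZZ} and Jenkinson and Zhao \cite{JZ} on the regularity required of the observable. We know of no earlier result deducing hyperbolicity from the existence of subactions.

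The closest analogue is the theorem that Lipschitz shadowing implies structural stability, and Lipschitz periodic shadowing implies $\Omega$-stability \cite{PT,OPT,PPT}. We borrow from these works the idea of rescaling a Lipschitz estimate to obtain information on the tangent cocycle. Statement (ii), however, controls only integrals and provides no shadowing orbit. This is why periodic manifolds appear here and not there.

\begin{question}
What replaces (iii) when $V$ has zeros? Does the existence of $\alpha$-H\"older subactions for all $\alpha$-H\"older observables, with $\alpha<1$ fixed, also force hyperbolicity on transitive sets?
\end{question}

\section{The construction of subactions}\label{sec:construction}

Assume (iii) and put $R:=R(\Omega)$. By Lemma~\ref{lem:basic}, $R$ is a finite disjoint union of sets $R_j$, each a basic set or a normally hyperbolic periodic manifold. We normalize $\phi$ so that $\Lip(\phi)\le1$ and $\bar\phi_\Lambda=0$. Constants, denoted by $C$, and neighborhoods will not depend on $\phi$. Put
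\[
F:=f^1,\qquad\Phi:=\int_0^1\phi\circ f^t\,dt .
\]

\begin{lemma}\label{lem:local}
There are an open set $U\supseteq R$ and a function $u_0:M\to\R$ such that $\Lip(u_0)\le C$ and $\Psi:=\Phi-u_0\circ F+u_0\ge0$ on $U$.
\end{lemma}

\begin{proof}
It suffices to treat one set $Y=R_j$. Indeed, functions on disjoint compact neighborhoods of the $R_j$, each normalized to vanish somewhere, have a common $C$-Lipschitz extension to $M$. Note that $\bar\phi_Y\ge0$ because $Y\subseteq\Lambda$. If $Y$ is a basic set other than a periodic orbit, Theorem~\ref{thm:ST} applies and gives the result.

Otherwise $Y$ is a normally hyperbolic periodic manifold. Let $T_0$ bound its least periods, and define near $Y$ the $C$-Lipschitz function
\[
v(x):=\min_{0\le t\le T_0}\int_{-t}^0\phi(f^sx)\,ds .
\]
On $Y$ the integral of $\phi$ over a period is nonnegative, so the minimum may be taken over all $t\ge0$. Hence $\Phi-v\circ F+v\ge0$ on $Y$. With $g:=d(\cdot,Y)$, this gives $\Phi-v\circ F+v\ge-Cg$ near $Y$.

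The return maps on $TM/TY$ with times in $(0,T_0]$ form a compact family of hyperbolic linear maps. So there is $n$ such that $\|TF^na\|+\|TF^{-n}a\|\ge4\|a\|$ for all $a\in TM|_Y/TY$. As $Y$ is a compact $C^1$ submanifold, $g\circ F^n+g\circ F^{-n}\ge3g$ near $Y$. The Lipschitz function $w:=\sum_{k=0}^{n-1}(g\circ F^k-g\circ F^{k-n})$ therefore satisfies
\[
w\circ F-w=g\circ F^n+g\circ F^{-n}-2g\ge g
\]
near $Y$. The function $v-Cw$ has the required property.
\end{proof}

\begin{proof}[\bf Proof that (iii) implies (i)]
The set $Q:=\{x:f^{[0,1]}x\subset\overline\Omega\}$ is compact and contains $\Lambda$ in its interior.

\emph{Step 1.} There are $\epsilon>0$ and $n_0$ such that a finite sequence $(x_i)$ in $Q$ with $\sum d(Fx_i,x_{i+1})\le\epsilon$ has at most $n_0$ terms outside $U$. Otherwise there are sequences with costs tending to $0$ and with more and more terms in the compact set $Q\setminus U$. After extraction, two such terms of each sequence converge to the same point $x\in Q\setminus U$. The terms between them give cycles at $x$ of duration at least $1$ and of cost tending to $0$. So $x\in R$, a contradiction.

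\emph{Step 2.} A finite sequence in $Q$ of cost $e=\sum d(Fx_i,x_{i+1})$ splits into at most $1+e/\epsilon$ consecutive blocks of cost at most $\epsilon$. Since $\Psi\ge0$ on $U$ and $\Psi\geq-C$ on $Q$, we get $\sum\Psi(x_i)\ge-C_1(1+e)$ with $C_1=Cn_0\max(1,1/\epsilon)$. Thus
\[
u_1(x):=\inf\Big\{\sum_{i=0}^{n-1}\big[\Psi(x_i)+C_1d(Fx_i,x_{i+1})\big]:n\ge1,\ x_0,\dots,x_{n-1}\in Q,\ x_n=x\Big\}
\]
is finite and $C_1$-Lipschitz on $M$. Appending the term $Fx$ to a sequence shows that $u_1(Fx)\le u_1(x)+\Psi(x)$ for $x\in Q$. Hence $v:=u_0+u_1$ satisfies $v\circ F-v\le\Phi$ on $Q$.

\emph{Step 3.} On the interior of $Q$ put
\[
u(x):=\int_0^1\Big[v(f^tx)-\int_0^t\phi(f^sx)\,ds\Big]dt .
\]
Differentiation along the flow gives $\LV u=\phi-(\Phi-v\circ F+v)\le\phi$. These formulas show that $u$ and $\LV u$ are $C$-Lipschitz.
\end{proof}

\section{The linearized Liv\v{s}ic criterion}\label{sec:linear}

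From now on we assume (ii). Let $Z\subseteq\Lambda$ be the closure of the union of the supports of the measures in $\mathcal M(\Lambda)$. By the Poincar\'e recurrence theorem, recurrent points are dense in $Z$. Following a nearby recurrent orbit, we see that
\begin{equation}\label{eq:free}
\text{for $x\in Z$ and $s,t\in\R$, chains in $Z$ of arbitrarily small cost join $f^sx$ to $f^tx$.}
\end{equation}

\subsection{The uniform inequality}
Let $\mathcal E$ be the space of the functions $\phi$ considered in (ii). It is a Banach space for the norm $\Lip(\phi)$.

\begin{lemma}\label{lem:uniform}
There are a neighborhood $\Omega$ of $\Lambda$ and $K\ge1$ such that every cycle $c$ in $\overline\Omega$ satisfies
\begin{gather}
\int_c\phi\le Ke(c)\quad\text{for all $\phi\in\mathcal E$ with }\Lip(\phi)\le3,\label{eq:U}\\
\int_cd(\cdot,Z)\le Ke(c).\label{eq:D}
\end{gather}
Moreover $R(\Omega)=Z$.
\end{lemma}

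\begin{proof}
Let $(\Omega_k)$ be a decreasing basis of neighborhoods of $\Lambda$. Let $\mathcal E_k$ be the set of $\phi\in\mathcal E$ such that $|\int_c\phi|\le ke(c)$ for all cycles in $\overline{\Omega_k}$. It is closed, convex and symmetric. If $u$ is a Lipschitz integrated subaction of $\phi\in\mathcal E$, then $\bar\phi_\Lambda=0$, and summing over the arcs of a cycle in the domain of $u$ gives $\int_c\phi\ge-\Lip(u)e(c)$. Applying (ii) to $\phi$ and $-\phi$, we obtain $\mathcal E=\bigcup_k\mathcal E_k$. By Baire's theorem some $\mathcal E_k$ contains a ball, and hence a ball centered at $0$. This proves \eqref{eq:U}.

The function $d(\cdot,Z)$ is a uniform limit of smooth $3$-Lipschitz functions vanishing on $Z$. These belong to $\mathcal E$, so \eqref{eq:D} follows. If $x\in R(\Omega)$, then \eqref{eq:D} gives $\int_0^1d(f^tx,Z)\,dt=0$, so $x\in Z$. Conversely $R(\Omega)$ is closed and contains the recurrent points of $Z$.
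\end{proof}

We fix $\Omega$ and $K$. We also fix $L\ge1$ that bounds, on $\overline\Omega$, the Lipschitz constant and the derivative of $f^t$ for $|t|\le1$.

\subsection{Flow boxes}
For $x\in Z$ let $N_x:=V(x)^\perp\subset T_xM$, and define on $N_x$ the norms
\[
|a|_t:=\text{the distance from $T_xf^t(a)$ to the line $\R V(f^tx)$},\qquad t\in\R .
\]
They satisfy $|a|_s\le L|a|_t$ for $|s-t|\le1$. In particular, if $|a|_t$ is integrable on a half-line, it tends to $0$ along it. The flow identifies $N_x$ with $N_{f^sx}$, translating the index of the norms by $s$. In a local trivialization of $N$, the norms depend continuously on $x$, uniformly for bounded $t$. We write $d_t$ for the distance associated with $|\cdot|_t$.

The map $\gamma(t,a):=f^t(\exp_xa)$ is a local $C^1$ diffeomorphism at each point $(t,0)$. Consequently, as $(t',a)$ and $(t'',b)$ tend to $(t,0)$,
\begin{equation}\label{eq:box}
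\begin{gathered}
d(\gamma(t',a),\gamma(t'',b))\ge(1+o(1))|a-b|_t,\\
\text{with equality for a suitable }t''=t'+O(|a-b|_0).
\end{gathered}
\end{equation}
Put $Z_x:=\{a\text{ small}:\exp_xa\in Z\}$, so that $\gamma(t,a)\in Z$ if and only if $a\in Z_x$. Let $\mathcal T_x$ be the tangent cone of $Z_x$ at $0$, that is, the set of limits of sequences $a_k/\delta_k$ with $a_k\in Z_x$ and $\delta_k\to0^+$.

A \emph{step function} at $x$ is a piecewise constant map $y:\R\to N_x$ with finitely many jumps. Its cost is
\[
e(y):=\sum_t|y(t^+)-y(t^-)|_t .
\]
Suppose that the jumps lie in $J=(t_-,t_+)$. For small $\delta>0$, \eqref{eq:box} provides a chain $c_\delta(y)$ of cost $\delta e(y)+o(\delta)$, which runs along $\gamma(t,\delta y(t))$ from $t=t_-$ to $t=t_+$, except that the ends of its arcs at the jumps are shifted in time by $O(\delta)$.

\begin{lemma}\label{lem:cone}
For $x\in Z$ and every compactly supported step function $y$ at $x$,
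\[
\int_\R d_t(y(t),\mathcal T_x)\,dt\le Ke(y).
\]
\end{lemma}

\begin{proof}
Close up $c_\delta(y)$ by \eqref{eq:free} and apply \eqref{eq:D}. By \eqref{eq:box}, $\liminf_{\delta\to0}\delta^{-1}d(\gamma(t,\delta a),Z)\ge d_t(a,\mathcal T_x)$ for all $a$ and $t$. Fatou's lemma concludes.
\end{proof}

\subsection{Test coboundaries}
A \emph{test form} at $x$ is a smooth compactly supported map $\eta:\R\to N_x^*$ such that $\int\eta(t)\,dt=0$ and $|\eta(t)a|\le|a|_t$ for all $t,a$. For a step function $y$ and an open interval $J$,
\begin{equation}\label{eq:dual}
\min_{a\in N_x}\int_J|y(t)-a|_t\,dt=\sup\Big\{\int\eta(t)y(t)\,dt:\eta\text{ a test form supported in }J\Big\}.
\end{equation}
For bounded $J$ this is the Hahn--Banach theorem in $L^1$. The measurable form that it yields is truncated, mollified, corrected to have integral zero, and divided by $1+o(1)$. For $J=\R$, exhaust by bounded intervals: if the right side is finite, the minimizers are bounded and a limit point is a minimizer.

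We shall use the following cutoff maps. Given a compact interval $I$ and a bounded subset of $N_x$, there is a smooth compactly supported $\Theta:N_x\to N_x$ that is the identity on this subset and is $\frac32$-Lipschitz for each norm $|\cdot|_t$, $t\in I$. Indeed, take $\Theta(a)=\kappa(a)a$, where $\kappa$ takes values in $[0,1]$ and is a slowly decreasing function of $\log|a|_0$.

For $a,b\in N_x$, write $a\rightsquigarrow b$ if for all $s,t\in\R$ there are chains in $\overline\Omega$ from $\gamma(s,\delta a)$ to $\gamma(t,\delta b)$ of cost $o(\delta)$. By \eqref{eq:free}, $0\rightsquigarrow0$.

\begin{lemma}\label{lem:test}
Let $x\in Z$, and let $J$ be a bounded open interval such that $t\mapsto f^tx$ is injective on $\overline J$. Let $\eta$ be a test form supported in $J$. Let $\Theta:N_x\to N_x$ be smooth, compactly supported, and $2$-Lipschitz for $|\cdot|_t$ whenever $t$ is in the support of $\eta$. Let $y_1,y_2$ be step functions with jumps in $J$ such that
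\[
y_1(+\infty)\rightsquigarrow y_2(-\infty),\qquad y_2(+\infty)\rightsquigarrow y_1(-\infty).
\]
Then
\[
\int\eta(t)\big[\Theta(y_1(t))+\Theta(y_2(t))\big]dt\le K\big(e(y_1)+e(y_2)\big).
\]
\end{lemma}

\begin{proof}
The map $\gamma$ embeds the product of $\overline J$ with a small ball. In this flow box define
\[
W_\delta(\gamma(t,a)):=\delta\Big(\int_{-\infty}^t\eta\Big)\Theta(a/\delta),\qquad \phi_\delta(\gamma(t,a)):=\delta\,\eta(t)\Theta(a/\delta),
\]
and extend both functions by zero. For small $\delta$ they are $C^1$ with compact support, and $\phi_\delta=\LV W_\delta$. So $\phi_\delta\in\mathcal E$. Both are supported where $a=O(\delta)$. There, a unit tangent vector has a bounded $t$-component, and an $a$-component of $|\cdot|_t$-norm at most $1+o(1)$. Hence $\Lip(\phi_\delta)\le2+o(1)$ and $\Lip(W_\delta)=O(1)$.

Join $c_\delta(y_1)$ and $c_\delta(y_2)$ into a cycle by two chains of cost $o(\delta)$. The function $W_\delta$ vanishes at the ends of these two chains. The integral of $\phi_\delta$ along them is thus bounded by $\Lip(W_\delta)$ times their cost, and is $o(\delta)$. On the other hand,
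\[
\int_{c_\delta(y_i)}\phi_\delta=\delta\int\eta(t)\Theta(y_i(t))\,dt+O(\delta^2).
\]
Apply \eqref{eq:U}, divide by $\delta$, and let $\delta\to0$.
\end{proof}

Take $y_2=0$, let $\Theta$ be a cutoff fixing the values of $y_1=y$, and use \eqref{eq:dual}. For $x$ and $J$ as in the lemma, we obtain
\begin{equation}\label{eq:LW}
\min_{a\in N_x}\int_J|y(t)-a|_t\,dt\le Ke(y)\quad\text{if $y$ has compact support in $J$.}
\end{equation}

\section{The periodic part}\label{sec:periodic}

\begin{definition}
A \emph{bump} at $x\in Z$ is a compactly supported step function $y$ with $Ke(y)<\int|y(t)|_t\,dt$. Let $B$ be the set of points of $Z$ having a bump. Let $P$ be the set of points having a neighborhood in $Z$ that consists of periodic points with bounded least periods.
\end{definition}

Both sets are invariant and open in $Z$. Call $a\in N_x$ \emph{bounded} if $\sup_t|a|_t<\infty$. Then
\begin{equation}\label{eq:bounded}
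\text{if $N_x$ contains a nonzero bounded vector $a$, then $x\in B$.}
\end{equation}
Indeed $a\one_{(-n,n)}$ is a bump for large $n$. Its cost stays bounded, which suffices if $\int|a|_t\,dt=\infty$; otherwise its cost tends to $0$.

\begin{lemma}\label{lem:recurrent}
Every recurrent point of $B$ belongs to $P$. In particular $P\cap B$ is dense in $B$.
\end{lemma}

\begin{proof}
Suppose first that $t\mapsto f^tx$ is injective on $\overline J$, and let $y_1,\dots,y_n$ be bumps at $x$ with disjoint supports in $J$. Normalize them by $\int|y_i(t)|_t\,dt=1$. By \eqref{eq:LW} there are $a_i\in N_x$ with $\int_J|y_i(t)-a_i|_t\,dt<1$. A nontrivial relation $\sum\lambda_ia_i=0$ would give
\[
\sum|\lambda_i|=\int_J\Big|\sum\lambda_iy_i(t)\Big|_tdt=\int_J\Big|\sum\lambda_i(y_i(t)-a_i)\Big|_tdt<\sum|\lambda_i| .
\]
So the $a_i$ are independent, and $n<\dim M$.

Now let $x\in B$ be recurrent. A bump at $x$ remains a bump at nearby points. Using well separated return times, we find $\dim M$ bumps at $x$ with disjoint supports in a bounded interval $J$. They persist at all points of $Z$ near $x$. By the first paragraph, all these points are periodic with least period at most $|J|$.
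\end{proof}

\begin{proposition}\label{prop:periodic}
The set $P$ is a $C^1$ submanifold, whose components may have different dimensions. Each $p\in P$ has a period $T$ such that the map $A:N_p\to N_p$ induced by $T_pf^T$ has an invariant splitting
\[
N_p=E^s_p\oplus E_p\oplus E^u_p,\qquad E_p=\mathcal T_p=T_pP\cap N_p .
\]
Here $A$ is the identity on $E_p$, and its spectra on $E_p^s$ and $E_p^u$ lie strictly inside and strictly outside the unit circle. Moreover
\begin{equation}\label{eq:return}
a^c+a^s\rightsquigarrow a^c+a^u\qquad\text{for all }a^c\in E_p,\ a^s\in E^s_p,\ a^u\in E^u_p .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Sigma$ be a small transversal at $p$. Since the nearby periods in $Z$ are bounded, some iterate $G$ of the Poincar\'e map fixes every point of $Z\cap\Sigma$ near $p$. Conversely, a fixed point of $G$ near $p$ lies on a periodic orbit in $\Omega$, hence in $R(\Omega)=Z$. So $Z\cap\Sigma=\Fix(G)$ near $p$.

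Let $q\in\Fix(G)$ be near $p$, with return time $T=T(q)$. Let $A$ be the map induced by $T_qf^T$ on $N_q$, and $E_q:=\ker(A-I)$. Projection along the flow identifies $A$ with $DG(q)$, and $\mathcal T_q$ with the tangent cone of $\Fix(G)$ at $q$. Hence $\mathcal T_q\subseteq E_q$. Note also that $|Aa|_t=|a|_{t+T}$.

\emph{Step 1: $\mathcal T_q=E_q$.} For $a\in E_q$, Lemma~\ref{lem:cone} applied to $a\one_{(0,nT)}$ gives $n\int_0^Td_t(a,\mathcal T_q)\,dt\le2K|a|_0$. Letting $n\to\infty$ shows that $a\in\mathcal T_q$.

\emph{Step 2: a spectral gap.} For $a\in N_q$ put $h(t):=d_t(a,E_q)$. We claim that
\begin{equation}\label{eq:quotient}
\int_s^th(\tau)\,d\tau\le K\big(h(s)+h(t)\big)\qquad(s<t).
\end{equation}
Choose $a_1,a_2\in a+E_q$ with $|a_1|_s=h(s)$ and $|a_2|_t=h(t)$. Let $y_0$ be equal to $0$ before $s$, to $a_1$ on $(s,t)$, and to $a_1-a_2\in E_q$ after $t$. For $nT>t-s$, the step function $y(\tau):=y_0(\tau)-A^{-n}y_0(\tau-nT)$ has compact support and cost $2(h(s)+h(t))$. It satisfies $\int d_\tau(y(\tau),E_q)\,d\tau=2\int_s^th$. So \eqref{eq:quotient} follows from Lemma~\ref{lem:cone}.

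Let $\mu$ be an eigenvalue of the map induced by $A$ on $N_q/E_q$. Choose $a$ such that $h(t)$ is comparable to $|\mu|^{t/T}$. If $|\mu|\le1$, then \eqref{eq:quotient} shows that $H(s):=\int_s^\infty h$ is finite. Letting $t\to\infty$ in \eqref{eq:quotient} then gives $H\le-KH'$, whence $|\mu|\le e^{-T/K}$. Symmetrically, $|\mu|\ge1$ implies $|\mu|\ge e^{T/K}$. This proves the splitting. The gap is uniform for $q$ near $p$. By continuity of eigenvalues, $\dim E_q$ is therefore equal to $k:=\dim E_p$ for all such $q$.

\emph{Step 3: the manifold.} In a chart of $\Sigma$, let $\pi$ be a linear projection onto the image of $DG(p)-I$. Near $p$, the set $S:=\{\pi\circ(G-\mathrm{id})=0\}$ is a $C^1$ submanifold of dimension $k$ containing $\Fix(G)$. By Steps 1 and 2, the tangent cone of $\Fix(G)$ at each of its points near $p$ is the whole tangent space of $S$. Suppose that a point of $S$ close to $p$ is not fixed. In a chart of $S$, a nearest fixed point to it has its tangent cone in a half-space, which is impossible. So $\Fix(G)=S$ near $p$, and $Z$ is near $p$ the $C^1$ manifold swept out by $S$.

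\emph{Step 4: proof of \eqref{eq:return}.} Follow the orbit of $\exp_p(\delta(a^c+a^s))$ until time $nT$. Then jump to the orbit of $\exp_p(\delta(a^c+a^u))$ at time $-nT+O(\delta)$, and follow that orbit. By \eqref{eq:box} the cost is $\delta|A^na^s-A^{-n}a^u|_0+o(\delta)$. The coefficient of $\delta$ tends to $0$ as $n\to\infty$, and a diagonal choice of $n$ gives cost $o(\delta)$.
\end{proof}

\section{The nonperiodic part}\label{sec:bracket}

The aim of this section is to show that $B\subseteq P$. Let
\[
X:=\overline{B\setminus P}.
\]
This set is compact and invariant, and it is disjoint from $P$ because $P$ is open in $Z$. We first prove a transversality property on $X$. We deduce from it an approximate local product structure of $Z$ near $X$. This lets us splice a nearby periodic orbit with an orbit of $X$, and leads to a contradiction unless $X$ is empty.

\subsection{Transversality}

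\begin{lemma}\label{lem:transversal}
For $x\in X$, every $w\in N_x$ can be written $w=w^-+w^+$ with
\begin{equation}\label{eq:split}
\int_{-\infty}^0|w^-|_t\,dt+\int_0^\infty|w^+|_t\,dt\le2K|w|_0 .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:split} bounds $|w^\pm|_0$ by $2KL|w|_0$, so the statement passes to limits by Fatou's lemma. We may thus assume $x\in B\setminus P$. By Lemma~\ref{lem:recurrent}, $x$ is not periodic. Let $y$ be a bump at $x$. Letting $J$ increase to $\R$ in \eqref{eq:LW}, we find $v\in N_x$ with
\[
\int_\R|y(t)-v|_t\,dt\le Ke(y)<\int_\R|y(t)|_t\,dt .
\]
Thus $v\ne0$, and $|v|_t\to0$ as $t\to\pm\infty$. We will use $v$, at negligible cost, to move the returning part of a cycle out of the support of a test coboundary.

By \eqref{eq:dual}, applied to $w\one_{t>0}$ and $J=\R$, it suffices to show that every test form $\eta$ at $x$ satisfies
\begin{equation}\label{eq:goal}
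\int_0^\infty\eta(t)w\,dt\le2K|w|_0 .
\end{equation}
Choose a cutoff $\Theta$ that fixes $0$ and $w$ and is $\frac32$-Lipschitz for $|\cdot|_t$, $t$ in the support of $\eta$. Let it vanish outside $\{|a|_0\le\varrho\}$. Rescale $v$ so that $|v|_0>2(\varrho+|w|_0)$. Let $n$ be so large that $\eta$ is supported in $(-n,n)$, and put $J:=(-n-1,n+1)$.

By Lemma~\ref{lem:recurrent} there are points $p\in P$ tending to $x$. Identify $N_p$ isometrically with $N_x$ by a local trivialization. For $p$ close to $x$, the orbit of $p$ is injective on $\overline J$, the map $\Theta$ is $2$-Lipschitz for the corresponding norms at $p$, and $(1-o(1))\eta$ is a test form at $p$. Write $w=w^s+w^c+w^u$ according to Proposition~\ref{prop:periodic} at $p$. Choose $\theta\in\{0,1\}$ such that
\[
|w^c+2w^u+\theta v|_0>\varrho+|w|_0 ;
\]
one of the two values works, by the size of $v$. Consider the step functions at $p$
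\[
y_1:=-w^u+w\one_{t>0},\qquad y_2:=w^c+w^u-w\one_{t>0}+\theta v\one_{(-n,n)} .
\]
The first goes from $-w^u$ to $w^c+w^s$, and the second from $w^c+w^u$ to $-w^s$. By \eqref{eq:return} they satisfy the hypothesis of Lemma~\ref{lem:test}. We apply that lemma with the map $a\mapsto\Theta(a+w^u)$. This map sends $y_1(t)$ to $w\one_{t>0}$, and it sends $y_2(t)$ to $0$ for $|t|<n$. Hence, with norms taken at $p$,
\[
(1-o(1))\int_0^\infty\eta(t)w\,dt\le K\big(2|w|_0+|v|_{-n}+|v|_n\big).
\]
Let first $p\to x$ and then $n\to\infty$. This proves \eqref{eq:goal}.
\end{proof}

Put $\ell:=16K^2L^2$.

\begin{lemma}\label{lem:decay}
For $x\in X$, every $w\in N_x$ can be written $w=w^-+w^+$ with
\[
\lim_{t\to-\infty}|w^-|_t=\lim_{t\to+\infty}|w^+|_t=0,\qquad|w^-|_{-\ell}+|w^+|_\ell\le\frac{|w|_0}{4L}.
\]
\end{lemma}

\begin{proof}
Write $w=a^-+a^+$ as in \eqref{eq:split}. Some $\tau\in[0,\ell]$ satisfies $|a^-|_{-\tau}+|a^+|_\tau\le2K|w|_0/\ell$. Apply Lemma~\ref{lem:transversal} to $a^-$ at the point $f^{-\tau}x$ and to $a^+$ at the point $f^\tau x$. This gives $a^-=b^-+b^+$ and $a^+=c^-+c^+$. The vectors $w^\pm:=b^\pm+c^\pm$ satisfy
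\[
\int_{-\infty}^{-\ell}|w^-|_t\,dt+\int_\ell^\infty|w^+|_t\,dt\le2K\big(|a^-|_{-\tau}+|a^+|_\tau\big)\le\frac{4K^2}{\ell}|w|_0=\frac{|w|_0}{4L^2}.
\]
The conclusion follows from $|a|_s\le L|a|_t$ for $|s-t|\le1$.
\end{proof}

\subsection{The approximate bracket}

\begin{lemma}\label{lem:bracket}
There are $C\ge1$ and $\rho\in(0,1)$ with the following property. If $p,q\in Z$, $d(q,X)\le\rho$ and $r:=d(p,q)\le\rho$, there are $m\in Z$ and $s\in\R$ such that $d(m,q)\le Cr$, $|s|\le Cr$, and
\[
d(f^{-\alpha}p,f^{-\alpha}m)+d(f^{\beta+s}m,f^\beta q)\le r/2\qquad\text{for all }\alpha,\beta\in[\ell-1,\ell+1].
\]
\end{lemma}

\begin{proof}
The case $r=0$ is trivial. By compactness of $X$, it suffices to consider sequences $p_k,q_k\in Z$ converging to some $x\in X$, with $r_k:=d(p_k,q_k)>0$, and to prove the conclusion along a subsequence with $C$ independent of $k$. In the flow box at $x$ write $p_k=\gamma(s_k,a_k)$ and $q_k=\gamma(s_k',b_k)$. Then $s_k-s_k'=O(r_k)$, and we may assume $(b_k-a_k)/r_k\to w$ with $|w|_0\le1$. Decompose $w=w^-+w^+$ by Lemma~\ref{lem:decay}, and put $c_k^\pm:=a_k+r_kw^\pm$. Thus $b_k-c_k^\pm=r_kw^\mp+o(r_k)$.

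Fix $n\geq2$, and form the following cycle, with each jump chosen as in \eqref{eq:box}. Start at $\gamma(-n,a_k)$, jump to the orbit $\gamma(\cdot,c_k^-)$, follow it until time $n$, and jump to the orbit $\gamma(\cdot,b_k)$. Return to $\gamma(-n,b_k)$ by \eqref{eq:free}. Jump to $\gamma(\cdot,c_k^+)$, follow it until time $n$, and jump to $\gamma(\cdot,a_k)$. Return to $\gamma(-n,a_k)$ by \eqref{eq:free}. The total cost is $2r_k(|w^-|_{-n}+|w^+|_n)+o(r_k)$. By \eqref{eq:D},
\[
d(\gamma(0,c_k^-),Z)\le L\int_0^1d(\gamma(t,c_k^-),Z)\,dt\le2KLr_k\big(|w^-|_{-n}+|w^+|_n\big)+o(r_k).
\]
As $n$ is arbitrary, the left side is $o(r_k)$. So there is $c_k\in Z_x$ with $c_k=c_k^-+o(r_k)$.

Now use \eqref{eq:box} at the times $-\ell$ and $\ell$. It provides a point $m_k=\gamma(s_k+O(r_k),c_k)\in Z$ and a number $s=O(r_k)$ such that
\[
d(f^{-\ell}p_k,f^{-\ell}m_k)+d(f^{\ell+s}m_k,f^\ell q_k)=r_k\big(|w^-|_{-\ell}+|w^+|_\ell\big)+o(r_k).
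\]
This is at most $r_k/(2L)$ for large $k$. Replacing $\ell$ by $\alpha$ and $\beta$ loses at most a factor $L$.
\end{proof}

The next proof iterates this bracket, in the spirit of the classical derivation of shadowing from local product structure.

\begin{proposition}\label{prop:empty}
$B\subseteq P$.
\end{proposition}

\begin{proof}
Suppose that $x\in B\setminus P$. By Lemma~\ref{lem:recurrent} we can choose $p\in P$ so close to $x$ that $r:=d(p,x)$ satisfies $6Cr<\rho/2$, and that every point of $Z$ within distance $6Cr$ of $x$ lies in $B$. Let $n\ge1$ be the least integer with $d(f^{-n\ell}p,X)>\rho/2$, and put $n=\infty$ if there is none.

We consider sequences $(x_i,t_i)$ in $Z\times\R$, indexed by the integers $i\ge-n$, and their errors
\[
r_i:=d(f^{t_{i-1}}x_{i-1},x_i)\qquad(i>-n).
\]
At stage $0$ we take $t_i=\ell$ for all $i$, and
\[
x_i^0:=f^{i\ell}p\quad(i<0),\qquad x_i^0:=f^{i\ell}x\quad(i\ge0).
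\]
The only nonzero error is $r_0=r$, and $d(x_i^0,X)\le\rho/2$ for $i>-n$. We construct further stages so that, at stage $k$:
\begin{itemize}
\item $r_i=0$ unless $i\equiv k\pmod2$, and $\sum_ir_i\le2^{-k}r$;
\item the passage to stage $k+1$ changes the sequence by at most $3C2^{-k}r$, the changes of all the $x_i$ and $t_i$ being added together.
\end{itemize}
The total change never exceeds $6Cr$. So at every stage $|t_i-\ell|\le1$, and $d(x_i,X)\le\rho$ for $i>-n$.

To pass from stage $k$ to stage $k+1$, consider each $i>-n$ with $i\equiv k\pmod 2$. Apply Lemma~\ref{lem:bracket} to the pair $(f^{t_{i-1}}x_{i-1},x_i)$, with $\alpha=t_{i-1}$ and $\beta=t_i$. It gives $m_i$ and $s_i$. Replace
\[
x_{i-1}\text{ by }f^{-t_{i-1}}m_i,\qquad x_i\text{ by }m_i,\qquad t_i\text{ by }t_i+s_i .
\]
Different indices $i$ affect different entries. The new error at $i$ is zero. The errors at $i\pm1$ were zero, and the replacement at $i$ contributes at most $r_i/2$ to their sum. It changes the entries by at most $r_i/2+2Cr_i\le3Cr_i$. This completes the induction.

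The stages converge to a sequence without errors. Its points $x_i^\infty$ lie on a single orbit $O\subseteq Z$, and
\[
\sum_id(x_i^\infty,x_i^0)\le6Cr .
\]
Since $x_0^\infty\in B$, we have $O\subseteq B$. Since $d(x_i^\infty,X)\to0$ as $i\to+\infty$, the closure of $O$ meets $X$. The orbits in $P$ are closed and avoid $X$, so $O$ is not one of them. Therefore $O\subseteq B\setminus P\subseteq X$.

If $n<\infty$, this gives $d(f^{-n\ell}p,X)\le6Cr<\rho/2$, contrary to the choice of $n$. If $n=\infty$, it gives $d(f^{i\ell}p,X)\to0$ as $i\to-\infty$. The periodic orbit of $p$ then meets $X$, contrary to $p\in P$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\bf Proof that (ii) implies (iii)]
By Lemma~\ref{lem:uniform}, $R(\Omega)=Z\subseteq\Lambda$. By Proposition~\ref{prop:empty}, $B$ is an open subset of the manifold $P$. For $p\in B$, Lemma~\ref{lem:cone} applied to a bump shows that $E_p=\mathcal T_p\ne\{0\}$.

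We show that $B$ is closed. Let $p_k\in B$ converge to $x$. For a nonzero vector $a\in E_{p_k}$, the function $t\mapsto|a|_t$ is periodic. Moving to a time where it is maximal, we obtain a point $p_k'$ on the orbit of $p_k$ and a unit vector $a_k\in N_{p_k'}$ with $|a_k|_t\le1$ for all $t$. Along a subsequence, $(p_k',a_k)$ converges to $(x',a')$, where $a'$ is a bounded unit vector. By \eqref{eq:bounded}, $x'\in B\subseteq P$. So the least periods of these $p_k'$ are bounded. It follows that $x$ lies on the orbit of $x'$, and $x\in B$.

Thus $B$ is a compact $C^1$ submanifold of periodic points with bounded least periods. It has finitely many components. By Proposition~\ref{prop:periodic}, each is a normally hyperbolic periodic manifold.

The invariant set $Z\setminus B$ is compact and open in $Z$. Its recurrent points are therefore dense in it, and the flow restricted to it is chain recurrent. By \eqref{eq:bounded} it carries no nonzero bounded vector. It is hyperbolic by Theorem~\ref{thm:CFS}.
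\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:transitive}]
A point whose forward orbit is dense in $\Lambda$ is recurrent, so $\Lambda\subseteq R(\Omega)$ for every $\Omega$. Under (iii), the connected set $\Lambda=R(\Omega)$ is a single basic set or a single normally hyperbolic periodic manifold, by Lemma~\ref{lem:basic}. In the second case it is one hyperbolic periodic orbit, by transitivity. The converse was noted after Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:global}]
The set $R(M)$ contains the nonwandering set and is contained in the chain recurrent set. In case (a), $R(M)=M$ is connected. So (iii) says that $M$ is hyperbolic or is itself a periodic manifold.

In case (b), every periodic manifold is a single orbit. Under (iii), Lemma~\ref{lem:basic} shows that $R(M)$ is a finite union of basic sets with dense periodic orbits. So it is the nonwandering set, and Axiom A holds. Any two points of a basic set are joined by chains of arbitrarily small cost. The connecting orbits of a cycle of basic sets would therefore lie in $R(M)$, which is impossible. Conversely, Axiom A and the no-cycle condition imply that the chain recurrent set is hyperbolic \cite{FH}, and hence so is $R(M)$.
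\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:Lorenz}]
Suppose that (ii) holds, and let $x$ have a dense forward orbit in $\Lambda$. Then $x$ is recurrent, and is neither a zero of $V$ nor periodic. Lemma~\ref{lem:uniform} does not use the absence of zeros, so $x\in R(\Omega)=Z$. The proofs of \eqref{eq:LW} and of the bound on the number of disjoint bumps in Lemma~\ref{lem:recurrent} only use that $V\ne0$ on the orbit of $x$. Being recurrent and nonperiodic, $x$ therefore has no bump. So at each point of its orbit, every normal vector $a$ satisfies
\begin{equation}\label{eq:nobump}
\int_s^t|a|_\tau\,d\tau\le K\big(|a|_s+|a|_t\big)\qquad(s<t).
\end{equation}

Take a chart centered at the hyperbolic zero, isometric at the origin, and put $A:=DV(0)$. The orbit makes infinitely many complete passages through a fixed small ball, and comes arbitrarily close to $0$. Choose $x_k\to0$ on the orbit, each $x_k$ being closest to $0$ in its passage, such that $x_k/|x_k|\to b$. Then $|e^{tA}b|\ge1$ for all $t$. So the stable and unstable components $b^s,b^u$ of $b$ are both nonzero. Locally uniformly in $t$, we have $T_{x_k}f^t\to e^{tA}$ and $V(f^tx_k)/|x_k|\to e^{tA}Ab$. Hence \eqref{eq:nobump} passes to the limit, and holds for the function
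\[
h(t):=\text{the distance from }e^{tA}Ab^u\text{ to the line }\R\,e^{tA}Ab .
\]
But $0<h(t)\le\min(|e^{tA}Ab^u|,|e^{tA}Ab^s|)$, so $h$ tends to $0$ at both ends. This contradicts $\int_s^th\le K(h(s)+h(t))$.
\end{proof}

\appendix
\section{Hyperbolic recurrent sets}

The following criterion, which involves only a neighborhood of the set, is due to Churchill, Franke and Selgrade. It builds on work of Selgrade, Sacker--Sell and Ma\~n\'e.

\begin{theorem}[\cite{CFS}]\label{thm:CFS}
Let $H$ be a compact invariant set without zeros of $V$, such that the flow restricted to $H$ is chain recurrent. If the linear flow induced on $TM|_H/\R V$ has no nonzero bounded orbit, then $H$ is hyperbolic.
\end{theorem}

The next lemma follows in the usual way from the shadowing theorem and the spectral decomposition theorem, for which we refer to \cite{FH}. The shadowing theorem states that a sufficiently fine pseudo-orbit in a hyperbolic set is closely followed, up to reparametrization, by a unique orbit, and that this orbit is periodic if the pseudo-orbit is.

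\begin{lemma}\label{lem:basic}
Suppose that $R(\Omega)\subset\Omega$, and let $H$ be a hyperbolic set that is open and closed in $R(\Omega)$. Then periodic orbits are dense in $H$, and $H$ is a finite disjoint union of basic sets.
\end{lemma}

\begin{proof}
Consider cycles in $\overline\Omega$ of duration at least $1$ and of cost tending to $0$. Any limit of points on these cycles lies in $R(\Omega)$. So the cycles of small cost at a point of $H$ stay close to $H$, and the flow restricted to $H$ is chain recurrent. Every finite piece of a fine pseudo-orbit in $H$ can therefore be completed into a fine periodic pseudo-orbit in $H$. The latter is shadowed by a periodic orbit close to $H$. That orbit lies in $\Omega$, hence in $R(\Omega)$, and hence in $H$. In particular, periodic orbits are dense in $H$.

An orbit $O$ that stays close enough to $H$ shadows a fine pseudo-orbit in $H$. By the previous paragraph and a passage to the limit, this pseudo-orbit is also shadowed by an orbit of $H$. By uniqueness, $O\subseteq H$. So $H$ is locally maximal, and the spectral decomposition theorem applies.
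\end{proof}

\end{document}
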